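# Exact dissipation and the multifractal spectrum of the stratified Kraichnan flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Khoshnevisan solved the stratified Kraichnan equation under a strict ellipticity condition and proved an $O(t^{-1/2})$ dissipation bound. They computed a multifractal spectrum for constant spatial covariance, and conjectured that multifractality persists in general. We treat every continuous covariance, with no smoothness or decay assumption. We find the exact range of well-posedness, which includes the critical viscosity. We replace the dissipation bound by an almost sure, uniform asymptotic formula. We compute the multifractal spectrum and show that the conjecture holds if and only if the spectral measure has an atom at zero.

## 1. Introduction

### 1.1 The model

Let $\rho(x)=\int e^{ikx}\mu(dk)$, where $\mu\ne0$ is a finite symmetric measure on $\mathbb R$. Let $W$ be the centered Gaussian field with covariance $(s\wedge t)\rho(x-x')$. For $\nu_1,\nu_2>0$, consider the Itô equation
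$$d\theta=\mathcal L\theta\,dt+\partial_y\theta\,W(dt,x),\qquad \mathcal L=\nu_1\partial_x^2+\nu_2\partial_y^2,\qquad (x,y)\in\mathbb R^2.\tag{1}$$
Put
$$\kappa=\nu_2-\tfrac12\rho(0),\qquad \bar\rho=\mu(\{0\})=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R\rho,\qquad D=\nu_2-\tfrac12\bar\rho .$$
The Stratonovich equation with viscosity $\nu$ is the case $\nu_1=\kappa=\nu$; see [HK].

Write $G^a_t(x)=(4\pi at)^{-1/2}e^{-x^2/(4at)}$, and let $\Gamma_t(x,y)$ be the solution started from $\delta_{(0,0)}$. Define
$$\mathcal S_\delta=\{\log t:\ t>e,\ t\,\Gamma_t(0,0)<(\log t)^{-\delta}\}.$$
The macroscopic Minkowski dimension of a set $\mathcal S\subset\mathbb R_+$ is
$$\operatorname{Dim}\mathcal S=\lim_{N\to\infty}\frac{\log\big(1+\#\{n\le N:\mathcal S\cap[n,n+1]\neq\emptyset\}\big)}{\log N}.$$

### 1.2 Previously known results

Huang and Khoshnevisan [HK] obtained the following. The numbering is that of the arXiv version.

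* For $\kappa>0$, equation (1) has a unique random-field solution, provided the data are continuous, Hölder in $x$ and suitably integrable in $y$. It satisfies $\mathbb E|\theta|^2=O(t^{-1})$ and $\mathbb E|\partial_y\theta|^2=O(t^{-2})$ (Theorem 2.3).
* Under further Hölder assumptions on $\rho$ and the data, $\sup_{|x|\le m}\sup_y|\theta|=O(t^{-1/2})$ a.s. (Proposition 2.7). Sharpness is shown by an example with constant $\rho$.
* For **constant** $\rho$, $\operatorname{Dim}\mathcal S_\delta=(1-2\delta\nu/\rho(0))_+$ (Theorem 9.2). Their introduction conjectures that this multifractal behavior persists for nonconstant $\rho$.

The closest later results concern neighboring models.

* Dunlap and Gu [DG] prove a quenched local limit theorem, pointwise and in mean square, for white-in-time flows with covariance in $C_c^\infty(\mathbb R^d)$. This assumption excludes stratified flows in the plane.
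* Ding and McLaughlin [DM1, DM2] study random shears in a channel of bounded width. They obtain a deterministic effective diffusivity together with a random drift. Their diffusivity is the channel analogue of $D$.
* Coti Zelati, Hairer and Villringer [CHV] prove enhanced dissipation and Gevrey smoothing at $\kappa=0$ for smooth shears on the torus. Generalized solutions of degenerate equations were known earlier [LR].

I know of no almost sure asymptotic formula or multifractal result for (1) with a general nonconstant $\rho$.

### 1.3 New results

Let $H$ be the real Hilbert space of those $h\in L^2(\mu;\mathbb C)$ with $h(-k)=\overline{h(k)}$. Let $\sigma(x)\in H$ be the function $k\mapsto e^{ikx}$. Then $W(t,x)=\langle\sigma(x),\beta_t\rangle$ for a cylindrical Brownian motion $\beta$ on $H$. For a symmetric Borel set $A$, put
$$\beta^A=1_A\beta,\qquad W^A(t,x)=\langle1_A\sigma(x),\beta_t\rangle .$$
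The process $\bar W_t=W^{\{0\}}(t,0)$ is a Brownian motion with variance $\bar\rho t$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm.

Put $\|\theta\|_{(N)}=\int(1+x^2)^{-N}|\theta|(dx,dy)$. An *admissible datum* is a random signed measure $\theta_0$, independent of $W$, with $\mathbb E\|\theta_0\|_{(N)}^2<\infty$ for some $N$. This class contains the data of [HK]. Let $(\mathcal F_t)$ be the filtration generated by $\theta_0$ and $W$.

A *solution* is a progressively measurable random **function** on $(0,\infty)\times\mathbb R^2$ with two properties. First, $\sup_{0<t\le T}\mathbb E\|\theta_t\|^2_{(N)}<\infty$ for some $N$ and all $T$. Second, for each $\phi\in C_c^\infty(\mathbb R^2)$ and $t>0$,
$$(\theta_t,\phi)=(\theta_0,\phi)+\int_0^t(\theta_s,\mathcal L\phi)\,ds-\int_0^t\big\langle(\theta_s,\sigma\,\partial_y\phi),d\beta_s\big\rangle\quad\text{a.s.}\tag{2}$$

Our only hypothesis is
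$$\kappa>0,\quad\text{or}\quad \kappa=0\text{ and }\rho\text{ is not constant}.\tag{H}$$
Equivalently, $\kappa\ge0$ and $D>0$.

**Theorem 1 (exact range of well-posedness).** *Assume (H). Every admissible datum has a unique solution,*
$$\theta(t,x,y)=\int G^{\nu_1}_t(x-x')\,q(t,x',x;y-y')\,\theta_0(dx',dy'),\tag{3}$$
*where $q(t,x',x;\cdot)$ is the random probability density defined in (7). The solution is continuous, real-analytic in $y$, and also a mild solution. If $\theta_0$ is a function, then for $j\ge0$, $p\ge2$ and $t\ge1$,*
$$\sup_x\Big\|\sup_y|\partial_y^j\theta(t,x,y)|\Big\|_p\le C_{j,p}\,t^{-(j+1)/2}\sup_x\Big\|\int|\theta_0(x,y)|\,dy\Big\|_p .\tag{4}$$
*If (H) fails, there is no solution with $\theta_0=\delta_{(0,0)}$.*

The remaining statements assume (H). Define the random shift
$$m_t=\int G_t^{\nu_1}(x)\,W(t,x)\,dx=\langle e^{-\nu_1k^2t},\beta_t\rangle .$$

**Theorem 2 (almost sure local limit theorem).** *Almost surely, for every $j\ge0$,*
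$$\lim_{t\to\infty}\ \sup_{x',x,y\in\mathbb R}\frac{t^{(j+1)/2}\,\big|\partial_y^j\big[q(t,x',x;y)-G^D_t(y+m_t)\big]\big|}{1+(x^2+x'^2)/t}=0 .$$

**Corollary 3 (exact dissipation).** *On one event of probability one, the following hold for all $K>0$ and all data, with $\theta$ given by (3).*

(a) *Suppose $\sup_x\int(1+|y|^\eta)|\theta_0|\,dy<\infty$ for some $\eta\in(0,1]$, and put $M(x)=\int\theta_0(x,y)\,dy$. Then*
$$\sup_{|x|\le K\sqrt t}\ \sup_y\big|\theta(t,x,y)-(G_t^{\nu_1}*M)(x)\,G_t^D(y+m_t)\big|=o(t^{-1/2}).$$

(b) *For function-valued data,*
$$\limsup_{t\to\infty}\sqrt{4\pi Dt}\ \sup_{|x|\le t^K}\sup_y|\theta(t,x,y)|\le\sup_x\int|\theta_0(x,y)|\,dy.$$

(c) *If $\int(1+x^2)\,d|\theta_0|<\infty$ and $M=\theta_0(\mathbb R^2)$, then*
$$\sup_{x,y}\big|\theta(t,x,y)-M\,G_t^{\nu_1}(x)\,G_t^D(y+m_t)\big|=o(1/t).$$
*In particular $t\|\theta_t\|_\infty\to c_0|M|$, where $c_0=(4\pi\sqrt{\nu_1D})^{-1}$.*

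By (a), the constant in (b) is attained for every $\rho$. For the Stratonovich equation, $D=\nu+\frac12(\rho(0)-\bar\rho)$. This stays positive as $\nu\downarrow0$ unless $\rho$ is constant.

**Theorem 4 (the multifractal conjecture).** *Almost surely, for every $K$, uniformly in $|x|,|y|\le K\sqrt{t\log\log t}$,*
$$\log\big(t\,\Gamma_t(x,y)\big)=-\frac{x^2}{4\nu_1t}-\frac{(y+\bar W_t)^2}{4Dt}+o(\log\log t).\tag{5}$$
*If $\bar\rho>0$, then almost surely*
$$\operatorname{Dim}\mathcal S_\delta=\Big(1-\frac{2\delta D}{\bar\rho}\Big)_+\qquad\text{for all }\delta>0 .$$
*If $\bar\rho=0$, then almost surely every $\mathcal S_\delta$ is bounded.*

Thus the conjecture is true when $\bar\rho>0$ and false when $\bar\rho=0$. In particular, it fails for every covariance that vanishes at infinity. For $\bar\rho=0$ there is a finer threshold.

**Theorem 5.** *Let $L=\limsup_{r\downarrow0}\mu([-r,r])\log\log(1/r)\in[0,\infty]$. Almost surely, the set of limit points of $t\,\Gamma_t(0,0)$ as $t\to\infty$ is*
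$$[\,c_0e^{-L/(2D)},\ c_0\,].$$
*The shift $m_t$ can be omitted from Theorem 2 if and only if $L=0$.*

The main tool is Proposition 9, which replaces all high wavenumbers of the noise by an eddy diffusivity, with an optimal error exponent. Eliminating high modes in this way is a classical idea; see [AM]. The Fourier transform in $y$ was used by Majda [M], and the Brownian bridge representation comes from [HK].

## 2. Bridge averages

For $z=(t,x',x)$, let $E_z$ denote expectation over a Brownian bridge $b$ from $(0,x')$ to $(t,x)$, with variance parameter $2\nu_1$ and independent of $\beta$. Define
$$Y^A=Y^A(b)=\int_0^t\langle1_A\sigma(b_s),d\beta_s\rangle,\qquad Y=Y^{\mathbb R},\qquad Z^\xi(z)=E_ze^{i\xi Y}.$$
For fixed $b$, $Y^A$ is a Wiener integral with variance $t\mu(A)$. It is $L^2$-continuous in $b$, so we may take it jointly measurable.

**Scaling.** The field $T^{-1/2}W(Tt,\sqrt Tx)$ is of the same type as $W$. Its spectral measure is the image of $\mu$ under $k\mapsto\sqrt Tk$. Hence statements for $t\in[T,3T]$ reduce to statements on
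$$S=[1,3]\times\mathbb R^2 .$$
If $\kappa=0$, use (H) to fix $k_0,a_0>0$ with $\mu(|k|\ge k_0)\ge a_0$. This inequality survives scaling with $T\ge1$. The constants in this section depend on $\mu$ only through $\rho(0)$, $k_0$ and $a_0$. They are therefore **uniform in $T\ge1$**.

Put $\langle z\rangle=(1+x^2+x'^2)^{1/2}$.

**Lemma 6.** *Assume (H). For $z\in S$ and $p\ge2$,*
$$e^{-\kappa\xi^2}\|Z^\xi(z)\|_p\le Ce^{-c|\xi|/p}.$$

*Proof.* Since $|Z^\xi|\le1$, it suffices to treat $\kappa=0$ and $p=2$. With $b'$ an independent copy of $b$,
$$\mathbb E|Z^\xi(z)|^2=E\exp\Big(-\xi^2\int\mu(dk)\int_0^t\big[1-\cos k(b_s-b'_s)\big]ds\Big).$$
The process $b-b'$ is a bridge from $0$ to $0$. On $[0,\frac12]$ its law has density at most $\sqrt2$ with respect to the law of a Brownian motion $B$ with variance parameter $4\nu_1$. Discard the wavenumbers $|k|<k_0$ and apply Jensen's inequality in $k$:
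$$\mathbb E|Z^\xi(z)|^2\le\sqrt2\sup_{|k|\ge k_0}E\exp\Big(-a_0\xi^2\int_0^{1/2}(1-\cos kB_s)\,ds\Big).$$

Cut $[0,\frac12]$ into $N$ equal intervals, and condition on the path up to the start of one of them. For $s$ in the second half of that interval, $kB_s$ is Gaussian with variance at least $\nu_1k_0^2/N$. Its density modulo $2\pi$ is therefore at most $C\sqrt N$. By Jensen's inequality in $s$, the conditional expectation of this interval's factor is at most
$$C\sqrt N\int_{-\pi}^{\pi}\exp\Big(-\frac{a_0\xi^2}{4N}(1-\cos v)\Big)dv\le \frac{C_1N}{|\xi|}.$$
For $|\xi|\ge eC_1$, take $N=\lfloor|\xi|/(eC_1)\rfloor$. Successive conditioning gives $\mathbb E|Z^\xi(z)|^2\le\sqrt2e^{-N}$. Smaller $|\xi|$ are trivial. ∎

The next estimate uses no modulus of continuity for $\rho$.

**Lemma 7.** *Let $g:\mathbb R\to H$ be continuous, with $\|g\|_H\le2\sqrt{\rho(0)}$. Let $f:\mathbb R\to\mathbb C$ satisfy $|f|\le1$ and have Lipschitz constant at most $\Lambda$, where $\Lambda\ge1$. Put*
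$$F(z)=E_zf\Big(\int_0^t\langle g(b_s),d\beta_s\rangle\Big).$$
*Then for $z,\tilde z\in S$,*
$$\|F(z)-F(\tilde z)\|_p\le C_p\Lambda\langle z\rangle|z-\tilde z|^{1/4}.$$

*Proof.* We may assume that $d=|z-\tilde z|$ is small and that $t\le\tilde t$. Put $h=\sqrt d$ and $J=[h,t-h]$. In both $F(z)$ and $F(\tilde z)$, replace the Wiener integral by the integral over $J$. This costs at most $C_p\Lambda\sqrt h$ in $L^p$.

The resulting quantities are averages of the same function of $b|_J$, and this function is bounded by $1$. Given $(b_h,b_{t-h})$, the law of $b|_J$ is the same for both bridges. So the difference is at most twice the total variation distance between the two Gaussian laws of $(b_h,b_{t-h})$.

The bridge has mean $x'+(x-x')s/t$ and covariance $2\nu_1(s\wedge u-su/t)$. Thus the two means differ by $O(d\langle z\rangle)$. The two covariance matrices differ by $O(d)$, and their eigenvalues are at least $ch$. The relative entropy is therefore at most
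$$C\big(d^2/h^2+d^2\langle z\rangle^2/h\big)\le Cd\langle z\rangle^2 .$$
By Pinsker's inequality, the total variation distance is at most $C\sqrt d\,\langle z\rangle$. ∎

By Kolmogorov's theorem these fields have continuous versions, which we always use. The field $E_ze^{i\xi Y^A}$ is also Lipschitz in $\xi$ in every $L^p$, so we take it jointly continuous in $(z,\xi)$. An inequality between continuous fields that holds a.s. at each point holds a.s. at all points. We use this without further comment.

Put $F^*=\sup_{z\in S}|F(z)|/\langle z\rangle^2$.

**Lemma 8.** *Let $\vartheta\in(0,1)$, $p>12/\vartheta$ and $\Lambda\ge1$. Suppose that $F$ is continuous on $S$, that $|F|\le2$, and that*
$$\|F(z)\|_p\le M\langle z\rangle,\qquad\|F(z)-F(\tilde z)\|_p\le\Lambda\langle z\rangle|z-\tilde z|^{1/4}.$$
*Then $\|F^*\|_p\le C_{p,\vartheta}\Lambda^\vartheta M^{1-\vartheta}$.*

*Proof.* We may assume $M\le2$, so that $M\le2\Lambda^\vartheta M^{1-\vartheta}$. For $(i,l)\in\mathbb Z^2$, let $Q=[1,3]\times[i,i+1]\times[l,l+1]$ and $w_Q=1+|i|+|l|$. Interpolating the two hypotheses gives, on $Q$,
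$$\|F(z)-F(\tilde z)\|_p\le Cw_Q\Lambda^\vartheta M^{1-\vartheta}|z-\tilde z|^{\vartheta/4}.$$
Since $p\vartheta/4>3$, Kolmogorov's inequality gives $\|\sup_Q|F|\|_p\le Cw_Q\Lambda^\vartheta M^{1-\vartheta}$. Divide by $w_Q^2$ and sum the $p$-th powers, using $\sum_Qw_Q^{-p}<\infty$. ∎

## 3. Proof of Theorem 1

**The kernel.** Assume (H). Lemmas 6–8, with $\vartheta=\frac12$ and $p=25$, give $c'>0$ such that
$$\int e^{c'|\xi|}e^{-\kappa\xi^2}(Z^\xi)^*\,d\xi<\infty\quad\text{a.s.}\tag{6}$$
Define
$$q(z;y)=\frac1{2\pi}\int e^{i\xi y-\kappa\xi^2t}Z^\xi(z)\,d\xi .\tag{7}$$
By (6), $q$ is continuous on $S\times\mathbb R$. It extends holomorphically in $y$ to a strip, where it is bounded by $C(\omega)\langle z\rangle^2$. By scaling, the same holds for $t\in[T,3T]$ and any $T>0$.

The function $\xi\mapsto e^{-\kappa\xi^2t}Z^\xi(z)$ is continuous, positive definite, and equal to $1$ at $0$. Hence $q(z;\cdot)$ is a probability density. For $\kappa>0$ we have $q=E_zG_t^\kappa(y+Y)$, which is the formula of [HK] up to the symmetry $W\to-W$.

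Lemma 6 and scaling give, for any $t_0>0$,
$$\sup_{x,x'}\Big\|\sup_y|\partial_y^jq(z;y)|\Big\|_p\le C_{j,p,t_0}\,t^{-(j+1)/2},\qquad t\ge t_0.\tag{8}$$
Define $\theta$ by (3). It is continuous and analytic in $y$ by dominated convergence. Also $\|\theta_t\|_{(N)}\le C_T\|\theta_0\|_{(N)}$ for $t\le T$. Estimate (4) follows from (8), Minkowski's inequality and independence.

**Existence.** Take standard Brownian motions $B,B'$, independent of each other and of everything else. Put
$$X_t=x'+\sqrt{2\nu_1}B_t,\qquad R_t=y'+\sqrt{2\kappa}B'_t-\int_0^t\langle\sigma(X_s),d\beta_s\rangle .$$
By (7), the conditional density of $(X_t,R_t)$ given $\beta$ is $G_t^{\nu_1}(x-x')q(t,x',x;y-y')$. The martingales $X$ and $R$ are orthogonal, with quadratic variations $2\nu_1t$ and $2\nu_2t$.

Apply Itô's formula to $\phi(X_t,R_t)$ and condition on $\beta$. The integrals against $B$ and $B'$ vanish, which leaves (2) for $\theta_0=\delta_{(x',y')}$. The integrands in (2) are then $O((1+x'^2)^{-N})$ for every $N$. So we may integrate against $\theta_0$ by the stochastic Fubini theorem.

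For the mild form, let $P_t=e^{t\mathcal L}$. The same computation with the kernel of $P_{t+\varepsilon-s}$ as test function gives, at each $(x,y)$,
$$P_\varepsilon\theta_t=P_{t+\varepsilon}\theta_0+\int_0^t\big\langle\partial_yP_{t+\varepsilon-s}(\sigma\theta_s),d\beta_s\big\rangle .$$
The integrand is bounded in $L^2(\Omega;H)$, uniformly in $s$ and $\varepsilon\le1$. For $s\le t/2$ this follows from the bound on $\|\theta_s\|_{(N)}$. For $s>t/2$, put the derivative on $\theta_s$ and use (8). Letting $\varepsilon\downarrow0$ gives the mild equation.

**Uniqueness.** This is the standard Wiener chaos argument (compare [LR]). It works for all $\nu_1,\nu_2>0$. Let $\chi$ be bounded and $\mathcal F_0$-measurable, and let $h$ be a deterministic $H$-valued step function. Put
$$\mathcal E_t=\chi\exp\Big(\int_0^t\langle h_s,d\beta_s\rangle-\frac12\int_0^t\|h_s\|^2ds\Big).$$
If $\theta$ is a solution, Itô's product rule shows that $u_t=\mathbb E[\theta_t\mathcal E_t]$ is a weak solution of
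$$\partial_tu=\mathcal Lu+\partial_y(vu),\qquad v(t,x)=\langle h_t,\sigma(x)\rangle .\tag{9}$$
Here $v$ is bounded and $\|u_t\|_{(N)}$ is locally bounded. For the difference of two solutions, Duhamel's formula gives
$$\|u_t\|_{(N)}\le C_T\int_0^t(t-s)^{-1/2}\|u_s\|_{(N)}\,ds,\qquad t\le T.$$
Hence $u=0$. The variables $\mathcal E_t$ are total in $L^2(\mathcal F_t)$, so uniqueness follows.

**Nonexistence.** Suppose (H) fails and $\theta$ is a solution from $\delta_{(0,0)}$. Put $a=1-\kappa>0$. Since $v$ does not depend on $y$, convolution in $y$ with $G^a_t$ turns a solution of (9) into a solution with $\nu_2$ replaced by $\nu_2+a$. By the uniqueness argument, $\theta_t*_yG_t^a$ is given by (3) and (7) with $\kappa$ replaced by $1$.

Take $0\le\psi\in C_c(\mathbb R)$ with $\psi(0)>0$. With $X_0=0$, we obtain
$$I(\xi):=\iint\psi(x)e^{-i\xi y}\theta(1,x,y)\,dx\,dy=e^{-\kappa\xi^2}E\big[\psi(X_1)e^{i\xi Y(X)}\big],$$
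where $E$ averages over $X$ only. The Riemann–Lebesgue lemma and dominated convergence give $\mathbb E|I(\xi)|^2\to0$ as $\xi\to\infty$. On the other hand, with $X'$ an independent copy of $X$,
$$\mathbb E|I(\xi)|^2=E\Big[\psi(X_1)\psi(X_1')\exp\Big(\xi^2\Big\{-2\kappa-\int_0^1[\rho(0)-\rho(X_s-X_s')]ds\Big\}\Big)\Big].$$
Either $\kappa<0$, or $\kappa=0$ and $\rho$ is constant. In both cases the expression in braces is nonnegative when $X$ and $X'$ stay close enough to $0$. So $\inf_\xi\mathbb E|I(\xi)|^2>0$, a contradiction. ∎

## 4. Eliminating the high wavenumbers

From now on (H) holds. For $r\ge0$, put
$$A=[-r,r],\qquad D_r=\nu_2-\tfrac12\mu(A),\qquad \varepsilon_r(T)=\int_{|k|>r}\min\Big(1,\frac1{k^2T}\Big)\mu(dk).$$
Then $D_r\uparrow D_0=D$ as $r\downarrow0$. We only use $r$ with $D_r>0$. Define
$$q^r(z;y)=E_zG_t^{D_r}(y+Y^A)=\frac1{2\pi}\int e^{i\xi y-D_r\xi^2t}E_ze^{i\xi Y^A}\,d\xi,$$
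and
$$[u]_{T,j}=\sup_{T\le t\le3T}\ \sup_{x',x,y}\frac{T^{(j+1)/2}|\partial_y^ju(z;y)|}{1+(x^2+x'^2)/T}.$$

**Proposition 9.** *Let $0<\gamma<\frac12$, $j\ge0$ and $p<\infty$. There are constants $C,c>0$, independent of $r$ and of $T\ge1$, such that*
$$\big\|[q-q^r]_{T,j}\big\|_p\le C\,\varepsilon_r(T)^\gamma,\qquad \big\|[q-q^r]_{T,0}\big\|_2\ge c\,\varepsilon_r(T)^{1/2}.$$

*Proof.* By scaling we may take $T=1$. Write $\varepsilon=\varepsilon_r(1)$. Since $\beta^A$ and $\beta^{A^c}$ are independent,
$$q-q^r=\frac1{2\pi}\int e^{i\xi y-\kappa\xi^2t}F^\xi(z)\,d\xi,\qquad F^\xi=Z^\xi-\mathbb E[Z^\xi\mid\beta^A].\tag{10}$$

*Step 1: an oscillatory estimate.* For $z\in S$ and $s,u\in[0,t]$,
$$|E_ze^{ik(b_s-b_u)}|=\varphi(|s-u|),\qquad\varphi(v)=e^{-\nu_1k^2v(t-v)/t}.$$
Since $\varphi(v)=\varphi(t-v)$,
$$\int_0^t\varphi(|s-u|)\,du=\int_0^t\varphi(v)\,dv\le\min\Big(t,\frac4{\nu_1k^2}\Big).$$
Schur's test therefore gives, for $f\in L^2([0,t];\mathbb C)$,
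$$E_z\Big|\int_0^te^{ikb_s}f(s)\,ds\Big|^2\le C\min(1,k^{-2})\|f\|_{L^2}^2 .$$
Now apply Minkowski's inequality and then Cauchy–Schwarz with respect to $\mu$. For $h\in L^2([0,t];H)$ this yields
$$E_z\Big|\int_0^t\langle1_{A^c}\sigma(b_s),h_s\rangle\,ds\Big|^2\le C\varepsilon\|h\|^2.\tag{11}$$

*Step 2: concentration.* We use Gaussian concentration [U] in the following form. Let $\Phi$ be a bounded Wiener functional such that, for each deterministic $h$,
$$\Big|\Phi\Big(\beta+\int_0^\cdot h\Big)-\Phi(\beta)\Big|\le\ell\|h\|\quad\text{a.s.}$$
Then $\|\Phi-\mathbb E\Phi\|_p\le C\sqrt p\,\ell$.

Fix $\beta^A$. Shifting $\beta^{A^c}$ by $\int_0^\cdot 1_{A^c}h$ changes $Y(b)$ by the integral in (11). It therefore changes $Z^\xi(z)$ by at most $C|\xi|\sqrt\varepsilon\|h\|$. Hence
$$M_\xi:=\sup_{z\in S}\|F^\xi(z)\|_p\le C_p|\xi|\sqrt\varepsilon .$$

*Step 3: the supremum.* Conditional expectation contracts $L^p$. So Lemma 6 gives $e^{-\kappa\xi^2}M_\xi\le Ce^{-c|\xi|/p}$, and Lemma 7 gives the increment bound of Lemma 8 with $\Lambda=C(1+|\xi|)$.

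Take $\vartheta=\frac12-\gamma$. We may assume $p>12/\vartheta$. Since $1-\vartheta=\vartheta+2\gamma$, Lemma 8 yields
$$e^{-\kappa\xi^2}\|(F^\xi)^*\|_p\le C(1+|\xi|)^\vartheta\big(e^{-\kappa\xi^2}M_\xi\big)^\vartheta M_\xi^{2\gamma}\le C(1+|\xi|)\,e^{-c\vartheta|\xi|/p}\,\varepsilon^\gamma .$$
Multiply by $|\xi|^j$ and integrate. By (10), this proves the upper bound.

*Step 4: the lower bound.* Take $z=(1,0,0)$ and $\zeta=E_zY^{A^c}$. This Gaussian variable is independent of $q^r$, and its variance is
$$V=\int_{A^c}\mu(dk)\int_0^1e^{-2\nu_1k^2s(1-s)}ds\ge c\varepsilon .$$
Gaussian integration by parts gives $\mathbb E[\zeta Z^\xi(z)]=i\xi Ve^{-\rho(0)\xi^2/2}$. Hence
$$\mathbb E\big[\zeta\,(q-q^r)(z;1)\big]=V\,(G_1^{\nu_2})'(1).$$
By Cauchy–Schwarz, $\|(q-q^r)(z;1)\|_2\ge c\sqrt V$. ∎

**Rates.** Take $r=0$, so that $q^0=G_t^D(y+\bar W_t)$. Suppose $\mu(0<|k|\le s)=O(s^a)$ for some $0<a<2$. Then $\varepsilon_0(T)=O(T^{-a/2})$. Borel–Cantelli along $T=e^n$ gives, for every $\epsilon>0$,
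$$\sup_{x,y}\big|\Gamma_t(x,y)-G_t^{\nu_1}(x)G_t^D(y+\bar W_t)\big|=O(t^{-1-a/4+\epsilon})\quad\text{a.s.}$$
For $\rho\in L^1(\mathbb R)$, the error is $O(t^{-5/4+\epsilon})$.

Throughout the rest of the paper, $T_n=e^n$. We record one more consequence of the proposition. For $r=T^{-1/4}$ we have $\varepsilon_r(T)\le\rho(0)T^{-1/2}$. Taking $\gamma=\frac14$ gives, for every $p$ and all large $T$,
$$\mathbb P\big([q-q^r]_{T,0}>T^{-1/10}\big)\le C_pT^{-p/40}.\tag{12}$$

## 5. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Put $r_n=T_n^{-1/2}$, $A_n=[-r_n,r_n]$ and
$$\eta_n=\int_{k\ne0}\min\Big(k^2T_n,\frac1{k^2T_n}\Big)\mu(dk).$$
For each $k$, the sum of the integrands over $n$ is at most $2/(1-e^{-1})$. Therefore
$$\sum_n\eta_n<\infty .\tag{13}$$
This holds for every finite $\mu$, and it takes the place of a mixing assumption.

*High wavenumbers.* We have $\varepsilon_{r_n}(T_n)\le\eta_n$. Proposition 9 with $\gamma=\frac14$ gives $\mathbb E[q-q^{r_n}]_{T_n,j}^4\le C\eta_n$. By (13), $[q-q^{r_n}]_{T_n,j}\to0$ a.s.

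*Low wavenumbers.* Put
$$F_n(z)=E_z\min\big(1,\ T_n^{-1/2}|Y^{A_n}-W^{A_n}(t,0)|\big),$$
and let $F_n^*$ refer to this field after scaling by $T_n$. In scaled variables, $A_n$ becomes $[-1,1]$ and $\int_{[-1,1]}k^2d\mu\le\eta_n$. Given $b$, the Gaussian variable inside the minimum has variance
$$\int_0^t\int_{[-1,1]}|e^{ikb_s}-1|^2\mu(dk)\,ds\le3\eta_n\sup_sb_s^2 .$$
Thus $\|F_n(z)\|_p\le C_p\sqrt{\eta_n}\langle z\rangle$. Lemma 7 applies with $g=1_{[-1,1]}(\sigma-\sigma(0))$. Lemma 8 with $\vartheta=\frac12$ then gives $\mathbb E(F_n^*)^4\le C\eta_n$. By (13), $F_n^*\to0$ a.s.

Every derivative of $G_t^{D_{r_n}}$ is bounded and Lipschitz, uniformly for $t\in[1,3]$ and large $n$. Hence
$$\big[q^{r_n}-G_t^{D_{r_n}}\big(y+W^{A_n}(t,0)\big)\big]_{T_n,j}\le C_jF_n^*\to0 .$$
Since $D_{r_n}\to D$, the theorem holds with $m_t$ replaced by
$$\tilde m_t=W^{A_n}(t,0),\qquad T_n\le t<T_{n+1}.$$

*Comparing the shifts.* For $t\in[T_n,3T_n]$, put $g_t=e^{-\nu_1k^2t}-1_{A_n}$ and $\Delta_t=\langle g_t,\beta_t\rangle$. We have
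$$|g_t|+T_n|\partial_tg_t|\le C\min\big(k^2T_n,\,1/(k^2T_n)\big).$$
So $\mathbb E\Delta_t^2\le C\eta_nT_n$ and $\mathbb E(\Delta_t-\Delta_s)^2\le C\eta_n|t-s|$. Since $\Delta$ is Gaussian, Kolmogorov's inequality gives $\mathbb E\sup_t\Delta_t^4\le C\eta_n^2T_n^2$. By (13),
$$m_t-\tilde m_t=o(\sqrt t)\quad\text{a.s.}\tag{14}$$
This completes the proof. ∎

**Proof of Corollary 3.** (a) For $|x|\le K\sqrt t$,
$$\int G_t^{\nu_1}(x-x')\big(1+(x^2+x'^2)/t\big)dx'\le C_K.$$
By Theorem 2, we may replace $q$ in (3) by $G_t^D(y-y'+m_t)$, with error $o(t^{-1/2})$. To remove $y'$, use
$$|G_t^D(w-y')-G_t^D(w)|\le Ct^{-(1+\eta)/2}|y'|^\eta .$$

(b) Let $T=T_n$ and $r=T^{-1/4}$. Cover $[-(3T)^K,(3T)^K]$ by $O(T^K)$ intervals of length $\sqrt T$. The law of $(q,q^r)$ is invariant under simultaneous translation of $x$ and $x'$. Apply (12) at the center of each interval, with $p>40(K+1)$. Borel–Cantelli and the bound $q^r\le(4\pi D_rt)^{-1/2}$ give, for all large $n$,
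$$q(z;y)\le(4\pi D_rt)^{-1/2}+CT^{-3/5}\big(1+(x-x')^2/T\big)$$
whenever $T\le t\le3T$ and $|x|\le t^K$. Insert this into (3).

(c) For $t\ge1$,
$$\sup_xG_t^{\nu_1}(x-x')\big(1+(x^2+x'^2)/t\big)\le Ct^{-1/2}(1+x'^2).$$
So the replacement made in (a) now has error $o(1/t)$, uniformly on $\mathbb R^2$. Moreover,
$$t\sup_{x,w}\big|G^{\nu_1}_t(x-x')G^D_t(w-y')-G^{\nu_1}_t(x)G^D_t(w)\big|\le C\min\big(1,(|x'|+|y'|)/\sqrt t\big).$$
Dominated convergence finishes the proof. ∎

## 6. Proofs of Theorems 4 and 5

Theorem 2 does not resolve values of $t\Gamma_t$ as small as $(\log t)^{-\delta}$. For that we use the larger cutoff in (12), whose error is a negative power of $t$.

**Proof of (5).** Let $T=T_n$, $t\in[T,3T]$ and $r=T^{-1/4}$. Put $A'=\{0<|k|\le r\}$ and $u_n=\mu(A')$. Then $u_n\to0$ and
$$Y^{[-r,r]}=\bar W_t+Y^{A'}.$$
Fix $\alpha\in(0,1)$ and define
$$f_n(v)=\min\big(1,(|v|-\alpha\sqrt{\log n})_+\big),\qquad \Phi_n(z)=E_zf_n(Y^{A'}/\sqrt T).$$
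Given $b$, the variable $Y^{A'}/\sqrt T$ is centered Gaussian with variance at most $3u_n$. Hence
$$\|\Phi_n(z)\|_p^p\le2n^{-\alpha^2/(6u_n)},$$
where the right side is read as $0$ if $u_n=0$. This decays faster than every power of $n$. By Lemmas 7 and 8 and Borel–Cantelli, the same is a.s. true of the scaled supremum $\Phi_n^*$.

Put $\ell_n=(1+\alpha\sqrt{\log n})\sqrt T$ and $w=y+\bar W_t$. The bridge probability of $\{|Y^{A'}|>\ell_n\}$ is at most $\Phi_n(z)$. Therefore
$$(1-\Phi_n(z))\min_{|v|\le\ell_n}G_t^{D_r}(w+v)\ \le\ q^r(z;y)\ \le\ \max_{|v|\le\ell_n}G_t^{D_r}(w+v)+\Phi_n(z)G_t^{D_r}(0).$$

Now take $z=(t,0,x)$ and $|x|,|y|\le K\sqrt{t\log\log t}$. The weight $1+x^2/T$ is $O(\log n)$. By the law of the iterated logarithm, eventually $|w|\le K'\sqrt{t\log n}$ with $K'$ nonrandom. Since $D_r\to D$, uniformly for $|v|\le\ell_n$,
$$\log\big(\sqrt t\,G_t^{D_r}(w+v)\big)=-\frac{w^2}{4Dt}+O(\alpha\log n)+o(\log n).$$
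In particular, $\sqrt t\,G_t^{D_r}(w+v)\ge n^{-C}$.

By contrast, $\Phi_n(z)$ decays faster than every power of $n$. By (12) and Borel–Cantelli, so does $\sqrt t\,|q-q^r|$. Hence $\log(\sqrt t\,q(z;y))$ has the same expansion. Let $\alpha\downarrow0$ along a sequence and use $\Gamma_t(x,y)=G_t^{\nu_1}(x)q(t,0,x;y)$. ∎

It remains to count Gaussian exceedances.

**Lemma 10.** *Let $B_n$ be symmetric Borel sets, $v_n=\mu(B_n)$ and $\lambda_n>0$. Define*
$$E_n=\Big\{\sup_{T_n\le t\le T_{n+1}}\frac{W^{B_n}(t,0)^2}t>\lambda_n\Big\},\qquad E_n'=\Big\{\frac{W^{B_n}(T_n,0)^2}{T_n}>\lambda_n\Big\}.$$
*For each $\epsilon\in(0,1)$ there are $C,c>0$ and $J\in\mathbb N$ such that, for $n\ge J$,*
$$\mathbb P(E_n)\le Ce^{-(1-\epsilon)\lambda_n/(2v_n)},\qquad\mathbb P(E_n'\mid\mathcal F_{T_{n-J}})\ge ce^{-(1+\epsilon)\lambda_n/(2v_n)} .$$
*Both right sides are read as $0$ when $v_n=0$.*

*Proof.* The process $W^{B_n}(\cdot,0)$ is an $(\mathcal F_t)$-Brownian motion with variance parameter $v_n$. For the first bound, cover $[T_n,T_{n+1}]$ by boundedly many intervals $[(1-\epsilon)s,s]$ and use the reflection principle.

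For the second, $T_n^{-1/2}W^{B_n}(T_n,0)$ is conditionally Gaussian with variance $v_n(1-e^{-J})$. Its probability of lying outside a symmetric interval is smallest when its mean is zero. Take $J$ large and use the Gaussian lower tail bound. ∎

We also use Lévy's extension of the Borel–Cantelli lemma [W, §12.15]. If $H_i\in\mathcal G_i$ for a filtration $(\mathcal G_i)$, and $\sum_i\mathbb P(H_i\mid\mathcal G_{i-1})=\infty$ a.s., then
$$\sum_{i\le N}1_{H_i}\sim\sum_{i\le N}\mathbb P(H_i\mid\mathcal G_{i-1})\quad\text{a.s.}$$
We apply it with $H_i=E'_{iJ}$ and $\mathcal G_i=\mathcal F_{T_{iJ}}$.

**End of the proof of Theorem 4.** If $\bar\rho=0$, then $\bar W=0$. So (5) gives $t\Gamma_t(0,0)=(\log t)^{o(1)}$, and every $\mathcal S_\delta$ is bounded.

Let $\bar\rho>0$. In Lemma 10 take $B_n=\{0\}$ and $\lambda_n=2\bar\rho a\log n$, and call the events $E_n(a)$ and $E'_n(a)$. Almost surely, the following hold for all rational $a>0$.

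* The number of $n\le N$ for which $E_n(a)$ occurs is at most $N^{(1-a)_++o(1)}$. This follows from Markov's inequality and Borel–Cantelli along $N=2^i$.
* If $a<1$, the number of $n\le N$ for which $E'_n(a)$ occurs is at least $N^{1-a-o(1)}$. This follows from Lévy's lemma.

Let $a<2\delta D/\bar\rho<a'$. By (5), for all large $n$,
$$E_n'(a')\ \Longrightarrow\ \mathcal S_\delta\cap[n,n+1]\ne\emptyset\ \Longrightarrow\ E_n(a).$$
Letting $a$ and $a'$ tend to $2\delta D/\bar\rho$ gives the dimension. ∎

**Proof of Theorem 5.** By Theorem 2 and (14),
$$t\,\Gamma_t(0,0)=c_0\exp\Big(-\frac{\tilde m_t^2}{4Dt}\Big)+o(1).$$
The left side is continuous in $t$, so its limit points form an interval. It suffices to prove that, almost surely,
$$\limsup_{t\to\infty}\tilde m_t^2/t=2L,\qquad\liminf_{t\to\infty}\tilde m_t^2/t=0.\tag{15}$$

In Lemma 10 take $B_n=A_n$ and $\lambda_n=\lambda$. By monotonicity of $r\mapsto\mu([-r,r])$, we have $L=\limsup_nv_n\log n$.

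If $\lambda>2L$, then $\sum_n\mathbb P(E_n)<\infty$. If $0<\lambda<2L$, choose $\epsilon$ with $(1+\epsilon)\lambda<2L$. The numbers $e^{-(1+\epsilon)\lambda/(2v_n)}$ are nonincreasing, and they exceed $1/n$ infinitely often. Hence their sum diverges, also along the multiples of $J$. By Lévy's lemma, $E_n'$ occurs infinitely often. This proves the first part of (15).

For the second part, let $\tau_i$ be the first zero of $\bar W$ at or after $T_i$. The process $\tilde m-\bar W$ is independent of $\bar W$. Therefore
$$\mathbb E\big[\tilde m_{\tau_i}^2/\tau_i\big]\le\mu(A_i\setminus\{0\})\to0,$$
and Fatou's lemma gives the claim.

Finally, if $L=0$, then $m_t=o(\sqrt t)$ by (14) and (15), so the shift can be omitted from Theorem 2. If $L>0$, then $t\Gamma_t(0,0)$ does not converge, so it cannot be omitted. ∎
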